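\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cart}{\mathbin{\square}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{obs}[teo]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\begin{document}
\title{On regular graphs with a prescribed endomorphism monoid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauer and Puig i Surroca answered a question of Babai and Pultr by realising each finite monoid as the endomorphism monoid of a regular graph of any given odd girth $g\geq 7$. They also found infinite families of mutually rigid graphs of each degree $d\geq 3$ and each such odd girth. We obtain both theorems from one explicit construction, with a short and self-contained proof. The construction represents a monoid $M$ in every degree $d\geq |M|+2$. Its main ingredients are a subdivided $K_4$ and the monoid algebra of $M$ over a prime field.
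\end{abstract}

\begin{center}
\small\textbf{Mathematics Subject Classifications:} 05C25, 05C60, 20M30

\small\textbf{Keywords:} endomorphism monoid, regular graph, rigid graph, odd girth
\end{center}

\section{Introduction}

Every graph, group and monoid in this note is finite.

By a theorem of Frucht~\cite{Frucht39}, each group occurs as $\Aut(G)$ for some graph $G$, and by a theorem of Hedrl\'in and Pultr~\cite{HP64,HP65}, each monoid occurs as $\End(G)$. For groups one can insist that $G$ be regular. Frucht~\cite{Frucht49} achieves degree $3$, Sabidussi~\cite{S57} achieves any degree $d\geq 3$, and Hell and Ne\v{s}et\v{r}il~\cite{HN73} obtain each group even as the whole endomorphism monoid of a cubic graph. For monoids no fixed degree suffices, as Babai and Pultr~\cite{BP80} prove. They ask whether regular graphs suffice when the degree may depend on the monoid~\cite[Problem~2.3]{BP80}.

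The trivial monoid is already of interest. Graphs that represent it are called \emph{rigid}, and van der Zypen~\cite{vdZ18,vdZ19} asks in which degrees rigid regular graphs occur. Rigid graphs with no homomorphism between any two of them are \emph{mutually rigid}. Knauer and Puig i Surroca~\cite{KP} settle both questions, and moreover prescribe the \emph{odd girth}, the least length of an odd cycle:

\begin{teo}[{\cite[Theorem 1.2]{KP}}]\label{thm:rigid}
Let $d\geq 3$ and let $g\geq 7$ be odd. Then the $d$-regular graphs of odd girth $g$ include an infinite mutually rigid family.
\end{teo}

\begin{teo}[{\cite[Theorem 1.3]{KP}}]\label{thm:BP}
Let $M$ be a monoid and let $g\geq 7$ be odd. Then infinitely many regular graphs $G$ of odd girth $g$ satisfy $\End(G)\cong M$.
\end{teo}

Their proof builds cubic gadgets from plane tilings by $g$-gons and raises the degree by induction. It substitutes these gadgets into digraphs assembled from tournaments, and it evens out the degrees of a coloured Cayley graph in several rounds. We know of no other proof. Here we replace all of these steps by four short lemmas, which give a common strengthening of the two theorems:

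\begin{teo}\label{thm:main}
Let $M$ be a monoid, let $d\geq |M|+2$, and let $g\geq 7$ be odd. Then there is an infinite family of $d$-regular graphs of odd girth $g$ such that each member has endomorphism monoid isomorphic to $M$, and there is no homomorphism between distinct members.
\end{teo}

Theorem~\ref{thm:BP} is an immediate consequence, and Theorem~\ref{thm:rigid} is the case $|M|=1$. A third result of~\cite{KP}, the computer-assisted determination of the smallest order of a rigid $d$-regular graph, is independent of these two and is not treated here.

As in~\cite{HP64,HP65,KP}, we first represent $M$ by a system of binary relations and then pass to graphs. The new point is to make \emph{each} relation regular, which the monoid algebra does in one step. Such a system can be turned into a regular graph by taking a product with one small rigid graph, the same for all degrees. The proof uses no external results, and borrowed ideas are credited where they appear.

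Section~2 fixes the terminology. Section~3 turns regular systems into regular graphs. Section~4 represents monoids by regular systems and proves Theorem~\ref{thm:main}. Section~5 discusses the size of the graphs and some remaining questions.

\section{Terminology and notation}

Graphs are simple and undirected, and all vertex sets are nonempty. A \emph{homomorphism} of graphs is a map of vertices that sends edges to edges. The homomorphisms from $G$ to itself form the monoid $\End(G)$ under composition. A closed walk of odd length contains an odd cycle. Hence, in a graph of odd girth $g$, every odd closed walk has length at least $g$, and those of length $g$ are cycles. In particular, a homomorphism between two graphs of odd girth $g$ maps each $g$-cycle isomorphically onto a $g$-cycle.

Let $I$ be a finite set of \emph{colours}. A \emph{binary $I$-system} $X$ consists of a finite set $V(X)$ and relations $A_i(X)\subseteq V(X)^2$ for $i\in I$, whose elements are called \emph{arcs}. Loops are allowed. We call $X$ \emph{$m$-regular} if, for each $i\in I$, every vertex is the tail of exactly $m$ arcs of $A_i(X)$ and the head of exactly $m$ arcs of $A_i(X)$.

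An \emph{$I$-coloured graph} $\Gamma$ consists of a vertex set $V(\Gamma)$ and edge sets $E_i(\Gamma)$ on it, for $i\in I$. These sets may overlap. We call $\Gamma$ \emph{bipartite} if their union forms a bipartite graph. Homomorphisms of systems and of coloured graphs are required to preserve each colour. They then also preserve the intersection of any two colours.

We write $\Z_n$ for the integers modulo $n$, and $e$ for the neutral element of a monoid.

\section{Regular graphs from regular systems}

Fix $d\geq 3$ and an odd $g\geq 7$. We describe a rigid graph $B$ in Section~\ref{sec:wheel}. In Section~\ref{sec:product} we join copies of $B$ according to a coloured graph, whose colours are the vertices of $B$. In Section~\ref{sec:degrees} we produce coloured graphs for which the result is $d$-regular.

\subsection{A rigid wheel}\label{sec:wheel}

Take three paths $P_1,P_2,P_3$ of lengths $1,2,3$ that start at a vertex $o$ and are otherwise disjoint. We call them \emph{spokes}. For $1\leq i<j\leq 3$, join the far ends of $P_i$ and $P_j$ by a new path of length $g-i-j$. Together with $P_i$ and $P_j$, this path forms a $g$-cycle $C_{ij}$. Let $B$ be the resulting subdivision of $K_4$. It is connected, and each of its edges lies on some $C_{ij}$. It has four vertices of degree $3$, and its other $3g-12\geq 9$ vertices have degree $2$.

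Rigid gadgets glued from a few shortest odd cycles go back to Hedrl\'in and Pultr~\cite{HP65}, see also~\cite{PT80}, and we claim no novelty for the next lemma.

\begin{lemma}\label{lem:wheel}
The graph $B$ has odd girth $g$ and is rigid.
\end{lemma}
\begin{proof}
A subdivision of $K_4$ has seven cycles. In $B$ these are the three cycles $C_{ij}$, the three symmetric differences of two of them, which are even, and the cycle avoiding $o$, which has length $3g-12>g$. So $B$ has odd girth $g$, and the $C_{ij}$ are its only $g$-cycles.

Let $\varphi\in\End(B)$, and let $v_i$ be the neighbour of $o$ on $P_i$. Since $\varphi$ is injective on each $C_{ij}$, the vertices $\varphi(v_1),\varphi(v_2),\varphi(v_3)$ are distinct. The neighbours of $\varphi(o)$ on the $g$-cycle $\varphi(C_{ij})$ are $\varphi(v_i)$ and $\varphi(v_j)$, so the three image cycles are distinct too. Thus $\varphi$ permutes the cycles $C_{ij}$. It is therefore surjective, and hence an automorphism. It fixes $o$, the only vertex common to the three cycles, and it permutes their pairwise intersections, which are the spokes. These have different lengths, so $\varphi$ fixes each spoke pointwise. Then it also fixes the three paths between their ends.
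\end{proof}

\subsection{A product with the wheel}\label{sec:product}

Let $\Gamma$ be a $V(B)$-coloured graph. The graph $B\cart\Gamma$ has vertex set $V(B)\times V(\Gamma)$ and two kinds of edges:
\begin{itemize}[itemsep=0pt]
\item \emph{$B$-edges} $\{(u,w),(u',w)\}$, where $\{u,u'\}\in E(B)$ and $w\in V(\Gamma)$;
\item \emph{$\Gamma$-edges} $\{(u,w),(u,w')\}$, where $u\in V(B)$ and $\{w,w'\}\in E_u(\Gamma)$.
\end{itemize}
Cartesian products were used for such problems by Sabidussi~\cite{S57}. The product above is the generalisation suggested in~\cite[Section 4.3]{KP}, and the parity argument below also appears in~\cite[Fact 1]{KP}. We exchange the roles of the two factors: the shortest odd cycles now lie in the factor that indexes the colours.

\begin{lemma}\label{lem:product}
Let $\Gamma$ and $\Gamma'$ be bipartite $V(B)$-coloured graphs. Then $B\cart\Gamma$ has odd girth $g$. The homomorphisms $B\cart\Gamma\to B\cart\Gamma'$ are exactly the maps $(u,w)\mapsto(u,h(w))$, where $h:\Gamma\to\Gamma'$ is a homomorphism.
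\end{lemma}
\begin{proof}
Consider an odd cycle of $B\cart\Gamma$. Its $\Gamma$-edges project to a closed walk in the bipartite graph $\Gamma$, so their number is even. Its $B$-edges therefore project to an odd closed walk in $B$, so there are at least $g$ of them. Hence $B\cart\Gamma$ has odd girth $g$, and its $g$-cycles use only $B$-edges. The same holds for $\Gamma'$.

Let $\varphi:B\cart\Gamma\to B\cart\Gamma'$ be a homomorphism. Every $B$-edge lies on a $g$-cycle, so it is sent to a $B$-edge. As $B$ is connected, $\varphi$ maps each copy $V(B)\times\{w\}$ of $B$ into a single copy $V(B)\times\{h(w)\}$. By Lemma~\ref{lem:wheel}, $\varphi(u,w)=(u,h(w))$. Finally, a map of this form always preserves the $B$-edges, and it sends the $\Gamma$-edges to edges if and only if $h$ preserves every colour.
\end{proof}

\subsection{Coloured graphs with the right degrees}\label{sec:degrees}

The graph $B\cart\Gamma$ is $d$-regular if each $E_u(\Gamma)$ is $(d-\deg_B u)$-regular. We now encode a regular system in such a $\Gamma$. Each vertex of the system is replaced by a copy of a rigid configuration of three perfect matchings, and each relation is attached at its own position of that configuration. Put $n=2d-1$, an odd number which is at least $5$.

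\begin{lemma}\label{lem:degrees}
Let $1\leq m\leq d-2$. To every $m$-regular binary $\Z_n$-system $X$ one can assign a bipartite $V(B)$-coloured graph $\Gamma(X)$ on $V(X)\times\Z_n\times\{0,1\}$ so that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $E_u(\Gamma(X))$ is $(d-\deg_B u)$-regular for every $u\in V(B)$;
\item the homomorphisms $\Gamma(X)\to\Gamma(X')$ are exactly the maps $(x,i,\delta)\mapsto(f(x),i,\delta)$, where $f:X\to X'$ is a homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For a permutation $\pi$ of $\Z_n$ and a set $T\subseteq\Z_n$, let
\[
E(\pi,T)=\bigl\{\{(x,i,0),(x,\pi(i)+t,1)\}\mid x\in V(X),\ i\in\Z_n,\ t\in T\bigr\}.
\]
This edge set is $|T|$-regular. We use the permutations $\pi_1(i)=i$, $\pi_2(i)=i+1$ and $\pi_3(i)=2i$, and the set $T_0=\{0,\ldots,d-3\}$. Fix seven vertices of degree $2$ in $B$, independently of $X$. To six of them assign the edge sets $E(\pi_j,T_0)$ and $E(\pi_j,-T_0)$ for $j=1,2,3$. To the seventh assign
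\[
E^*=\bigl\{\{(x,i,0),(y,i,1)\}\mid i\in\Z_n,\ (x,y)\in A_i(X)\bigr\}\ \cup\ E(\pi_1,\{1,\ldots,d-2-m\}).
\]
To each remaining vertex $u$ assign $E(\pi_1,\{1,\ldots,d-\deg_B u\})$. A range $\{1,\ldots,0\}$ is understood to be empty. Every edge changes the last coordinate, so $\Gamma(X)$ is bipartite.

(i) The edges in the first part of $E^*$ keep the second coordinate, and those in the second part change it. So the parts are disjoint, and $E^*$ is regular of degree $m+(d-2-m)=d-2$. The other colours have the required degrees by definition.

(ii) Any map of the form $(x,i,\delta)\mapsto(f(x),i,\delta)$ preserves all the sets $E(\pi,T)$. By the distinction just made, it preserves $E^*$ if and only if $f$ is a homomorphism. It remains to show that every homomorphism $h:\Gamma(X)\to\Gamma(X')$ has this form.

Since $2(d-3)<n$, we have $T_0\cap(-T_0)=\{0\}$. Hence $h$ preserves the perfect matchings
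\[
F_j=E(\pi_j,T_0)\cap E(\pi_j,-T_0)=E(\pi_j,\{0\}),\qquad j=1,2,3.
\]
Fix $x\in V(X)$. On $L=\{x\}\times\Z_n\times\{0,1\}$, the matchings $F_1$ and $F_2$ form a single cycle. As they are matchings in $\Gamma(X')$ as well, a map from $L$ to $\Gamma(X')$ that preserves both is determined by the image of $(x,0,0)$. For any $y\in V(X')$ and $k\in\Z_n$, the maps
\[
(x,i,\delta)\mapsto(y,k+i,\delta)\qquad\text{and}\qquad(x,i,\delta)\mapsto(y,k-i,1-\delta)
\]
preserve $F_1$ and $F_2$, and they account for all possible images of $(x,0,0)$. So $h|_L$ is one of them.

Now apply $h$ to the edges $\{(x,i,0),(x,2i,1)\}$ of $F_3$. For a map of the second kind we get $k-i=2(k-2i)$, that is, $3i=k$ for all $i\in\Z_n$. This is impossible because $n\geq 5$. For a map of the first kind we get $k+2i=2(k+i)$, that is, $k=0$. Thus $h(x,i,\delta)=(y,i,\delta)$, and we set $f(x)=y$.
\end{proof}

\section{Monoids from regular systems}

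\subsection{A system on the monoid algebra}

Let $M$ be a monoid. It is well known that the maps $M\to M$ commuting with all right multiplications $x\mapsto xc$ are the left multiplications. The obstacle to regularity is that $x\mapsto xc$ need not be a bijection. However, $(x,a)\mapsto(x,a+xc)$ is always a bijection when $a$ ranges over formal sums of elements of $M$. This is the usual device for making a function reversible, see for instance~\cite{Tof80}, and our system is built around it.

For an odd prime $p$, let $\Z_p[M]$ be the monoid algebra. This is the $\Z_p$-vector space with basis $M$, with the product of $M$ extended bilinearly. The system $X_p$ has vertex set $M\times\Z_p[M]$ and the following $|M|+2$ relations, in which $x,y$ range over $M$ and $a$ ranges over $\Z_p[M]$:
\begin{align*}
N&:\ (x,a)\to(y,-a),\\
S&:\ (x,a)\to(x,a+y),\\
R_c&:\ (x,a)\to(y,a+xc),\qquad\text{one relation for each }c\in M.
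\end{align*}

\begin{lemma}\label{lem:algebra}
The system $X_p$ is $|M|$-regular and $\End(X_p)\cong M$. If $p$ and $q$ are distinct odd primes, then there is no homomorphism $X_p\to X_q$.
\end{lemma}
\begin{proof}
In each relation, the out-neighbours of $(x,a)$ correspond bijectively to the choices of $y$. The in-neighbours of a vertex $(z,b)$ are the pairs $(x,-b)$ in $N$, the pairs $(z,b-x)$ in $S$, and the pairs $(x,b-xc)$ in $R_c$, where $x\in M$. So $X_p$ is $|M|$-regular.

For $s\in M$, the map $\lambda_s(x,a)=(sx,sa)$ preserves all the relations. We have $\lambda_s\circ\lambda_t=\lambda_{st}$ and $\lambda_s(e,0)=(s,0)$, so $s\mapsto\lambda_s$ embeds $M$ into $\End(X_p)$.

Now let $p$ and $q$ be any odd primes, and let $(x,a)\mapsto(\alpha(x,a),\beta(x,a))$ be a homomorphism $X_p\to X_q$. We show that $p=q$ and that this map is some $\lambda_s$.

The relation $N$ gives $\beta(x,a)=-\beta(y,-a)$ for all $x,y$. So $\beta(x,a)=\beta(a)$ does not depend on $x$, and $\beta(0)=0$ because $q$ is odd. The relation $S$ gives $\alpha(x,a+y)=\alpha(x,a)$. Since $M$ generates the additive group of $\Z_p[M]$, it follows that $\alpha(x,a)=\alpha(x)$ does not depend on $a$. The relations $R_c$ now give
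\begin{equation}\label{eq:R}
\beta(a+xc)=\beta(a)+\alpha(x)c.
\end{equation}
Put $s=\alpha(e)$. Taking $a=0$ and $x=e$ in~\eqref{eq:R} yields $\beta(c)=sc$ for all $c\in M$. Taking $a=0$ and $c=e$ then yields $\alpha(x)=\beta(x)=sx$. Hence $\beta(a+x)=\beta(a)+sx$ for all $a$ and $x$. Adding $e$ to $0$ a total of $p$ times, we find $0=\beta(0)=p\cdot s$ in $\Z_q[M]$, so $p=q$. Writing $a$ as a sum of elements of $M$, we find $\beta(a)=sa$. Thus the homomorphism is $\lambda_s$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{mainagain}
Let $M$ be a monoid, let $d\geq |M|+2$, and let $g\geq 7$ be odd. Then there is an infinite family of $d$-regular graphs of odd girth $g$ such that each member has endomorphism monoid isomorphic to $M$, and there is no homomorphism between distinct members.
\end{mainagain}
\begin{proof}
The systems $X_p$ have $|M|+2\leq n=2d-1$ relations. Index these by $\Z_n$, with repetitions and in the same way for all $p$. This does not change the homomorphisms. Since $X_p$ is $|M|$-regular and $|M|\leq d-2$, we can form
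\[
G_p=B\cart\Gamma(X_p)
\]
for each odd prime $p$. This graph is $d$-regular by Lemma~\ref{lem:degrees}(i), and it has odd girth $g$ by Lemma~\ref{lem:product}. By Lemmas~\ref{lem:product} and~\ref{lem:degrees}(ii), the homomorphisms $G_p\to G_q$ are exactly the maps $\id\times f\times\id\times\id$, where $f:X_p\to X_q$ is a homomorphism. This correspondence is bijective and respects composition. By Lemma~\ref{lem:algebra}, $\End(G_p)\cong M$, and there is no homomorphism $G_p\to G_q$ when $p\neq q$.
\end{proof}

\section{Discussion}

The graph $G_p$ has $(3g-8)(4d-2)\,|M|\,p^{|M|}$ vertices. In the rigid case the construction is optimal up to a constant factor:

\begin{obs}
For $d\geq 3$ and odd $g\geq 7$, the smallest order of a rigid $d$-regular graph of odd girth $g$ lies between $dg/2$ and $12dg$.
\end{obs}
\begin{proof}
Let $X$ be a single vertex with a loop of each colour. By Lemmas~\ref{lem:product} and~\ref{lem:degrees}, $B\cart\Gamma(X)$ is a rigid $d$-regular graph of odd girth $g$, and it has $(3g-8)(4d-2)<12dg$ vertices.

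The lower bound is a standard count, as in~\cite{AES74}. Let $G$ be $d$-regular of odd girth $g$, and let $C$ be a $g$-cycle of $G$. It has no chord. If a vertex outside $C$ had three neighbours on $C$, they would cut $C$ into three paths, each of length at least $2$ since $G$ has no triangle. One of these paths would be odd and of length at most $g-4$, giving an odd cycle shorter than $g$. So every vertex has at most two neighbours on $C$, and $dg\leq 2|V(G)|$.
\end{proof}

For a general monoid, the order of $G_p$ is exponential in $|M|$. Is there an equally simple construction of polynomial order?

The hypothesis $g\geq 7$ is needed only for the wheel, whose outer cycle must be longer than $g$. Like~\cite{KP}, we leave out the odd girths $3$ and $5$. Our construction gives no control over short even cycles, so it does not address the question in~\cite[Section 6]{KP} on rigid regular graphs of large girth. Nor does it address the question of whether distance-regular graphs represent all monoids, which is asked there and again in~\cite{GKK}.

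\paragraph{AI-statement:} This note, including its proofs, was written by an AI system.

\end{document}
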